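\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\bar\rho}

\title{A short proof of global well-posedness for compressible Navier--Stokes
flows with large density variation\\ and oscillating velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C.~Wang, W.~Wang and Z.~Zhang proved that the three-dimensional compressible
Navier--Stokes equations are globally well posed for a class of data with large
density variation and large kinetic energy. We give a short proof of their theorem.
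It rests on one smoothing estimate for the linear momentum equation, whose constant
does not depend on the regularity of the density. Applied to the velocity and to the
acceleration, this estimate closes a single continuity argument for all times.
The proof also gives a stronger theorem, in which smallness is imposed on the
momentum and the threshold involves no derivative of the density.
\end{abstract}

\section{Introduction}

We consider, on $[0,\infty)\times\R^3$,
\begin{equation}\label{NS}
\partial_t\rho+\dv(\rho u)=0,\qquad
\partial_t(\rho u)+\dv(\rho u\otimes u)-Lu+\nabla P(\rho)=0,
\end{equation}
where $L=\mu\Delta+\lambda\nabla\dv$, $\mu>0$ and $\nu:=\lambda+\mu>0$.
Fix $0<c_0<\br<c_0^{-1}$ and a smooth pressure law with
\begin{equation}\label{P}
P'(\br)>0,\qquad (\rho-\br)\bigl(P(\rho)-P(\br)\bigr)>0
\quad\text{for }\rho\in(0,2c_0^{-1}],\ \rho\ne\br .
\end{equation}
A constant is \emph{structural} if it depends only on $\mu,\lambda,c_0,\br$ and the
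fixed function $P$. We write $\|\cdot\|_r$ for the norm of $L^r(\R^3)$.
Throughout, the initial data satisfy, for some real $s\ge3$,
\begin{equation}\label{data}
\rho_0-\br\in H^s,\qquad u_0\in H^{s-1},\qquad c_0\le\rho_0\le c_0^{-1}.
\end{equation}
A \emph{solution} on $[0,T^*)$ is required to satisfy, for every $T<T^*$,
\begin{equation}\label{class}
\inf_{[0,T]\times\R^3}\rho>0,\qquad \rho-\br\in C([0,T];H^s),\qquad
u\in C([0,T];H^{s-1})\cap L^2(0,T;H^s).
\end{equation}
Our subject is Theorem 1.1 of Wang, Wang and Zhang \cite{WWZ}, as stated in the
November 2011 version of that paper.

\begin{thmA}
Let $3<p<6$ and $1-\frac3p<\delta<\frac3p$. Assume \eqref{data},
$\rho_0-\br\in\dot B^{3/p}_{p,1}$ and $u_0\in\dot B^{3/p-1}_{p,1}$.
There are structural constants $c_1,C>0$ such that, if
\[
\|\rho_0-\br\|_2\le c_1,\qquad
\|u_0\|_{\dot H^{-\delta}}+\|u_0\|_{\dot B^{3/p-1}_{p,1}}\le
\frac1{C\bigl(1+\|\rho_0-\br\|_{\dot B^{3/p}_{p,1}\cap H^s}+\|u_0\|_2\bigr)^5},
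\]
then \eqref{NS} has a unique global solution, and $\rho\ge c_0/4$.
\end{thmA}

\subsection*{Previous work}

Global solutions near equilibrium are due to Matsumura and Nishida \cite{MN} and, in
critical spaces, to Danchin \cite{Dan}. Charve and Danchin \cite{CD} and Chen, Miao
and Zhang \cite{CMZ} allowed highly oscillating velocities, and Guo, Song and Yang
\cite{GSY} reached the full range $p<6$. These results, like the large solutions
constructed in \cite{HHW}, need a density that is uniformly close to a constant.
Hoff's method \cite{H95} allows large variations of the density, as in the theorem of
Huang, Li and Xin \cite{HLX}, but needs small energy. The recent scale-invariant
criteria in \cite{XZ} involve $\|\nabla u_0\|_2$. For the system without pressure,
H.~Xu \cite{Xu} and Wang, Wu and Xu \cite{WWX} treat large density variations with
velocities that are small in critical spaces.

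Theorem A allows large density variation and large energy together. The only proof
known to us is that of \cite{WWZ}, which has four stages:
a critical local theory in weighted Besov spaces, with its paraproduct and commutator
estimates; propagation of negative and of high Sobolev regularity in that framework;
Hoff's two higher energy functionals, started at a well-chosen positive time; and a
continuation criterion, proved by a second round of energy estimates.

\subsection*{What is new}

For a vector field $m\in L^2$, $t>0$ and $2\le r\le6$, define the $K$-functional
\[
K_r(t,m)=\inf\bigl\{\|f\|_r+t^{-1/2}\|g\|_r:\ m=f+\dv g,\ \ f,g\in L^2\bigr\},
\]
where $(\dv g)_i=\partial_jg_{ij}$. Put
\[
N(m)=\int_0^1\bigl(t^{-1/2}K_2(t,m)+t^{-3/4}K_6(t,m)\bigr)\,dt .
\]

\begin{theorem}\label{main}
There is a structural constant $\eps_0>0$ such that, if \eqref{data} holds and
\[
\|\rho_0-\br\|_2+N(\rho_0u_0)\le\eps_0,
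\]
then \eqref{NS} has a unique global solution, and $c_0/2\le\rho\le2c_0^{-1}$.
\end{theorem}

For example, let $\rho_0u_0=\sin(nx_3)\varphi(x)$ with $\varphi$ any Schwartz field.
Then $K_r(t,\rho_0u_0)\le C_\varphi\min(1,t^{-1/2}n^{-1})$ for $t\le1$, so
$N(\rho_0u_0)\le C_\varphi n^{-1/2}$. The frequency $n$ that is needed does not depend
on how steep $\rho_0$ is.

\begin{corollary}\label{cor}
There is a structural constant $c_1>0$ such that the conclusion of
Theorem~\ref{main} holds whenever \eqref{data} holds and, for some $p\in[2,6]$ and
$\delta\in[0,1]$,
\[
\|\rho_0-\br\|_2\le c_1,\qquad
\|u_0\|_{\dot H^{-\delta}}+\|u_0\|_{\dot B^{3/p-1}_{p,1}}\le
\frac{c_1}{(1+\|\nabla\rho_0\|_\infty)(1+\|u_0\|_2)} .
\]
\end{corollary}

Since $\|\nabla\rho_0\|_\infty\le C\|\rho_0-\br\|_{H^3}\le C\|\rho_0-\br\|_{H^s}$,
\emph{Corollary~\ref{cor} contains Theorem A}. It lowers the exponent $5$ to $2$,
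and its constants are uniform in $p$, $\delta$ and $s$.

The main contribution is the proof. Let $D=\partial_t+u\cdot\nabla$. The velocity $u$
and the acceleration $\dot u=Du$ both solve equations of the form
$\rho Dz-Lz=\dv g$. Lemma~\ref{smooth} gives heat-type $L^r$--$L^6$ bounds for this
equation, by weighted energy estimates and duality. Its constant depends on no
derivative of $\rho$, so no regularity of the density has to be tracked while
smallness is propagated. This one lemma replaces the critical local theory, the
propagation of negative regularity, Hoff's higher energy functionals and the second
round of energy estimates. There are no paraproducts and no weighted or
Chemin--Lerner spaces. Besov norms appear only in Section~\ref{sec:cor}, where the
hypothesis of Theorem A is translated.

Several ingredients are borrowed. The effective flux and the equation for $\dot u$
are used as in Hoff \cite{H95}, and the splitting of $u$ by the operator $\rho D-L$
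comes from \cite{H02}. Conjugation by weights is the method of Davies \cite{Dav};
Gaussian bounds for the Lam\'e system with a rough time-independent density were
proved by H.~Xu \cite{Xu}. The time-weighted Lebesgue norms follow Kato \cite{Ka}.
A low-frequency condition on the momentum appears in \cite{GSY}. The final
logarithmic estimate is that of Beale, Kato and Majda \cite{BKM}, used as in
\cite{SWZ,HLX}.

\subsection*{Conventions and local theory}

Unless stated otherwise, $c$ and $C$ are positive structural constants. Set
\[
I=[c_0/2,\,2c_0^{-1}],\qquad b=\log(\rho/\br),\qquad q=P(\rho)-P(\br),\qquad
Q=\nabla\Delta^{-1}\dv,
\]
\[
a(z)=-\langle Lz,z\rangle=\mu\|\curl z\|_2^2+\nu\|\dv z\|_2^2\simeq\|\nabla z\|_2^2 .
\]
We write $L^2H^1$ for $L^2_tH^1_x$, and so on, and $\Delta_j$ for the homogeneous
dyadic blocks. We use freely the inequalities of Sobolev, Gagliardo--Nirenberg and
Bernstein, and Mikhlin's multiplier theorem.

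We also need the classical local theory, in which the lifespan depends on high norms
of the data. Its routine proof is in the appendix, so that no theorem about
\eqref{NS} is taken on trust.

\begin{proposition}\label{local}
For data \eqref{data}, there is a unique maximal solution, defined on some
$[0,T^*)$. If $T^*<\infty$, then $\|b\|_{W^{1,6}}+\|u\|_{W^{2,6}}$ is unbounded on
$[T^*/2,T^*)$.
\end{proposition}

In Sections \ref{sec:lin} and \ref{sec:main}, $(\rho,u)$ is this solution, and all
times are smaller than $T^*$.

\section{The linear estimate}\label{sec:lin}

Consider the linear equation
\begin{equation}\label{lin}
\rho Dz-Lz=\Phi .
\end{equation}
It is solved by the theorem of J.-L.~Lions \cite[Theorem 10.9]{Br}: if
$V\subset H\subset V'$ is a Hilbert triple and $\mathcal A(t):V\to V'$ is measurable
and uniformly bounded, with
$\langle\mathcal Az,z\rangle\ge c\|z\|_V^2-C\|z\|_H^2$ for some $c,C>0$, then
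$z'+\mathcal Az=f\in L^2V'$ has a unique solution in $L^2V\cap H^1V'\subset CH$ for
each initial value in $H$. Take $\mathcal A=u\cdot\nabla-\rho^{-1}L$. The hypothesis
holds for $(V,H)=(H^1,L^2)$, as one sees by writing $L=\nu\nabla\dv-\mu\curl\curl$
and integrating by parts; this needs only $u,\rho^{\pm1}\in L^\infty$ and
$\nabla\rho\in L^\infty L^6$. It also holds for $(V,H)=(H^2,H^1)$ with the scalar
product $\langle(1-L)\cdot,\cdot\rangle$. We use these facts only qualitatively.

For $z,\phi\in\mathcal W:=L^2H^1\cap H^1H^{-1}$, the continuity equation gives
\begin{equation}\label{prod}
\frac d{dt}\int\rho\,z\cdot\phi=\langle\rho Dz,\phi\rangle+\langle\rho D\phi,z\rangle .
\end{equation}
For $m\in L^2$, let $S(t,t_0)m$ be the value at time $t$ of the solution of
$\rho Dv=Lv$ with initial \emph{momentum} $(\rho v)(t_0)=m$. If $z\in\mathcal W$
solves \eqref{lin} with $\Phi\in L^2L^2$, Duhamel's formula reads
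\begin{equation}\label{duh}
z(t)=S(t,t_0)(\rho z)(t_0)+\int_{t_0}^tS(t,t')\Phi(t')\,dt' .
\end{equation}

\begin{lemma}\label{smooth}
Suppose that $\rho\in I$ on $[t_0,t_1]\times\R^3$ and
$\int_{t_0}^{t_1}\|u\|_\infty^2\,dt\le1$. Let $\ell=(t_1-t_0)^{1/2}$, $m\in L^2$ and
$v(t)=S(t,t_0)m$. Then
\begin{align}
\|v(t_1)\|_2+\ell\|\nabla v(t_1)\|_2&\le CK_2(\ell^2,m),\label{S2}\\
\|v(t_1)\|_6&\le C\ell^{\frac12-\frac3r}K_r(\ell^2,m),\qquad 2\le r\le6.\label{S6}
\end{align}
\end{lemma}

\begin{proof}
Of the system \eqref{NS} we use only the continuity equation. That equation and the
hypotheses are invariant under
$(\rho,u)\mapsto(\rho,\ell u)(t_0+\ell^2t,\ell x)$, and the conclusions scale
accordingly. So we may assume $[t_0,t_1]=[0,1]$.

Call $\omega(x)>0$ a \emph{weight} if $\log\omega$ is smooth and bounded and
$|\nabla\log\omega|+|\nabla^2\log\omega|\le10$. Then $1/\omega$ is a weight too.

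\emph{Energy estimate.} The field $z=\omega v$ solves \eqref{lin} with
\[
\Phi=\rho(u\cdot\nabla\omega)v+\omega Lv-L(\omega v),\qquad
|\Phi|\le C\bigl(|\nabla z|+(1+|u|)|z|\bigr).
\]
Suppose first that $v(0)\in H^1$, and put $k(t)=1+\|u(t)\|_\infty^2$. Testing with
$z$ and with $\partial_tz$, and using Young's inequality, we get
\[
\frac d{dt}\int\rho|z|^2+a(z)\le Ck\|z\|_2^2,\qquad
\frac d{dt}a(z)\le C\|\Phi-\rho u\cdot\nabla z\|_2^2\le Ck\bigl(a(z)+\|z\|_2^2\bigr).
\]
Thus $Y=\int\rho|z|^2+t\,a(z)$ satisfies $Y'\le CkY$. Since $\int_0^1k\le2$,
\begin{equation}\label{wt}
\|\omega v(t)\|_{H^1}\le Ct^{-1/2}\|\omega v(0)\|_2,\qquad 0<t\le1 .
\end{equation}
By density this holds for $v(0)\in L^2$. It holds equally from any other starting
time in $[0,1)$.

\emph{Duality.} Let $m=f+\dv g$ with $f,g\in L^2$. Solve $\rho D\phi=-L\phi$ backward
on $[0,\frac12]$, with $\phi(\frac12)=\omega^2v(\frac12)$. Reversing time and the
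sign of $u$ turns this into the forward problem. Hence \eqref{wt}, with the weight
$1/\omega$, gives $\|\omega^{-1}\phi(0)\|_{H^1}\le C\|\omega v(\frac12)\|_2$.
By \eqref{prod}, $\int\rho\,v\cdot\phi$ is constant in time. Therefore
\[
\frac{c_0}2\|\omega v(\tfrac12)\|_2^2\le\int\bigl(f\cdot\phi(0)-g:\nabla\phi(0)\bigr)
\le C\bigl(\|\omega f\|_2+\|\omega g\|_2\bigr)\|\omega v(\tfrac12)\|_2 .
\]
Applying \eqref{wt} on $[\frac12,1]$, we conclude that
\begin{equation}\label{key}
\|\omega v(1)\|_{H^1}\le C\bigl(\|\omega f\|_2+\|\omega g\|_2\bigr).
\end{equation}
The choice $\omega=1$ proves \eqref{S2}.

\emph{Translating the weight.} Let $\psi(x)=(1+|x|^2)^{-1}$. For $y\in\R^3$ and
$\theta>0$, the function $\theta+\psi(\cdot-y)$ is a weight. Use it in \eqref{key},
apply $H^1\subset L^6$, and let $\theta\to0$:
\[
\|\psi(\cdot-y)v(1)\|_6^2\le C\bigl(\psi^2*(|f|^2+|g|^2)\bigr)(y).
\]
Take the $L^3$ norm in $y$. The left side becomes $\|\psi\|_6^2\|v(1)\|_6^2$.
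Since $\psi^2\in L^1\cap L^\infty$ and $1\le r/2\le3$, Young's convolution inequality
bounds the right side by $C(\|f\|_r^2+\|g\|_r^2)$. This proves \eqref{S6}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{The equations for the velocity and the acceleration}

With $\Sigma_{ij}=\mu\partial_ju_i+(\lambda\dv u-q)\delta_{ij}$, the momentum
equation is
\begin{equation}\label{mom}
\rho\dot u=Lu-\nabla q=\dv\Sigma .
\end{equation}
The operator $\mathcal Df=\partial_tf+\dv(fu)$ satisfies $\mathcal D(\rho f)=\rho Df$
and $\mathcal D\partial_jf=\partial_j\mathcal Df-\partial_k(f\partial_ju_k)$.
Applying it to \eqref{mom} gives, in distributions,
\[
\rho D\dot u_i=\partial_j\bigl(D\Sigma_{ij}+\Sigma_{ij}\dv u-\Sigma_{ik}\partial_ku_j\bigr).
\]
Now $D\partial_ju_i=\partial_j\dot u_i-\partial_ju_k\partial_ku_i$ and
$Dq=-\rho P'(\rho)\dv u$. Hence
\begin{equation}\label{acc}
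\rho D\dot u-L\dot u=\dv R_1+\dv R_2,
\end{equation}
where $(R_1)_{ij}=(\rho P'(\rho)-q)\delta_{ij}\dv u+q\,\partial_iu_j$, and $R_2$ is
quadratic in $\nabla u$ with constant coefficients. As long as $\rho\in I$,
\begin{equation}\label{R}
\|R_1\|_6\le C\|\nabla u\|_6,\qquad \|R_2\|_3\le C\|\nabla u\|_6^2 .
\end{equation}
By \eqref{class} and \eqref{mom}, the fields $\dot u,R_1,R_2$ lie in $L^2H^1$ on
compact time intervals. Then \eqref{acc} gives $\dot u\in\mathcal W$. So \eqref{duh}
applies both to $u$ and to $\dot u$.

\subsection{The continuity argument}

We shall choose structural constants $A\ge1$ and then $\eps\in(0,1/A]$, and take
$\eps_0=\eps^3$. The constants $c,C$ below do not depend on $A$ or $\eps$.
Put $m_0=\rho_0u_0$ and
\[
\tau=\tau(t)=\min(t,1),\qquad h(t)=K_6(\tau,m_0)+\eps,\qquad \gamma(t)=\tau^{-3/4}h(t).
\]
The function $K_6(t,m_0)$ is nonincreasing, and $t^{1/2}K_6(t,m_0)$ is nondecreasing.
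So $h$ and $\gamma$ are continuous and nonincreasing on $(0,\infty)$. The hypothesis
gives $\int_0^1\gamma\le5\eps$. By monotonicity,
\begin{equation}\label{gam}
\int_t^{t+1}\gamma\le5\eps\quad(t\ge0),\qquad
\tau^{1/4}h=\tau\gamma\le5\eps\quad(t>0).
\end{equation}

Assume that, for $0<t\le T$,
\begin{equation}\label{H}
\rho(t,\cdot)\in I,\qquad \int_{\max(t-2,0)}^t\|u\|_\infty^2\le1,\qquad
\|\nabla u(t)\|_6\le A\tau^{-1/2}h(t).\tag{H}
\end{equation}
This is true for small $T$, by \eqref{data}, \eqref{class} and $h\ge\eps$. We shall
improve all three bounds. Under \eqref{H}, Lemma~\ref{smooth} applies on every
subinterval of $[0,T]$ of length at most $2$. Also, by \eqref{P} and the compactness
of $I$, the ratios $q/(\rho-\br)$ and $q/b$ lie between two positive structural
constants.

\medskip\noindent\textbf{Step 1: the energy is small after time $1$.}
We claim that
\begin{equation}\label{en}
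\|q(t)\|_6\le C\eps\quad(0\le t\le T),\qquad
\|u(t)\|_2\le C\eps^3\quad(1\le t\le T).
\end{equation}
The function $G=\rho\int_{\br}^\rho(P(y)-P(\br))y^{-2}\,dy$ satisfies $G\simeq q^2$
and $\partial_tG+\dv(Gu)=-q\dv u$. Let $v$ be any solution of $\rho Dv=Lv$. Then
$w=u-v$ solves $\rho Dw-Lw=-\nabla q$, so $E=\int(\frac12\rho|w|^2+G)$ obeys
\begin{equation}\label{rel}
E'+a(w)=-\int q\dv v\le CE^{1/2}\|\nabla v\|_2 .
\end{equation}
First take $v(t)=S(t,0)m_0$, so that $w(0)=0$. For $t\le\min(1,T)$, \eqref{S2} gives
\[
E(t)^{1/2}\le C\|\rho_0-\br\|_2+C\int_0^1(t')^{-1/2}K_2(t',m_0)\,dt'\le C\eps^3 .
\]
If $T\ge1$, we also have $\|v(1)\|_2\le CK_2(1,m_0)\le C\eps^3$, and therefore
$\|u(1)\|_2+\|q(1)\|_2\le C\eps^3$. Now \eqref{rel} with $v=0$ extends this bound to
$[1,T]$. Finally $\|q\|_6\le\|q\|_2^{1/3}\|q\|_\infty^{2/3}$, and \eqref{en} follows.

\medskip\noindent\textbf{Step 2: the velocity.}
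Apply \eqref{duh} to $u$, with $\Phi=-\dv(q\,\mathrm{Id})$. Take $t_0=0$ if $t\le2$,
and $t_0=t-1$ otherwise. In the first case, \eqref{S6} with $r=6$ bounds the $L^6$
norm of the initial term by $CK_6(t,m_0)\le Ch(t)$. In the second case, \eqref{S6}
with $r=2$ bounds it by $C\|u(t-1)\|_2\le C\eps^3$. In both cases,
\begin{equation}\label{u6}
\|u(t)\|_6\le Ch(t)+C\int_{t_0}^t(t-t')^{-1/2}\|q(t')\|_6\,dt'\le Ch(t).
\end{equation}

\medskip\noindent\textbf{Step 3: the acceleration.}
Fix $t$, and put $t_0=t-\tau/2$ and $\Gamma=A\tau^{-1/2}h(t)$. For $t'\in[t_0,t]$ we
have $\tau(t')\ge\tau/2$, hence $h(t')\le\sqrt2\,h(t)$. So \eqref{H} and \eqref{en}
give $\|\nabla u(t')\|_6\le2\Gamma$ and $\|\Sigma(t')\|_6\le C\Gamma$.

Apply \eqref{duh} to \eqref{acc}. By \eqref{mom}, the initial momentum is
$\dv\Sigma(t_0)$. Use \eqref{R} and \eqref{S6}, with $r=6$ for $\Sigma$ and $R_1$
and with $r=3$ for $R_2$:
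\begin{align*}
\|\dot u(t)\|_6&\le C\tau^{-1/2}\Gamma
+C\int_{t_0}^t\bigl((t-t')^{-1/2}\Gamma+(t-t')^{-3/4}\Gamma^2\bigr)\,dt'\\
&\le C\tau^{-1/2}\Gamma\,(1+\tau+\tau^{3/4}\Gamma).
\end{align*}
By \eqref{gam}, $\tau^{3/4}\Gamma\le5A\eps\le5$. Thus
\begin{equation}\label{ud6}
\|\dot u(t)\|_6\le CA\tau^{-1}h(t).
\end{equation}

\medskip\noindent\textbf{Step 4: improving the bounds on $u$.}
For any $\ell>0$, \eqref{mom} gives $(\ell^{-2}-L)u=\ell^{-2}u-\rho\dot u-\nabla q$.
By Mikhlin's theorem and scaling,
\[
\|\nabla u\|_6\le C\bigl(\ell^{-1}\|u\|_6+\ell\|\dot u\|_6+\|q\|_6\bigr).
\]
Take $\ell=(\tau/A)^{1/2}$. Steps 1--3 yield $\|\nabla u\|_6\le CA^{1/2}\tau^{-1/2}h$.
We now fix $A$ so large that $CA^{1/2}\le A/2$. This improves the third bound in
\eqref{H}.

Next we use the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|f\|_\infty^2\le C\|f\|_6\|\nabla f\|_6 .
\end{equation}
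With \eqref{u6}, \eqref{H} and \eqref{gam}, it gives
$\|u\|_\infty^2\le CA\tau^{-1/2}h^2\le CA\eps\gamma\le C\gamma$. So the integral in
\eqref{H} is at most $C\eps$, which is at most $\frac12$ for small $\eps$.

\medskip\noindent\textbf{Step 5: improving the bounds on $\rho$.}
The effective flux $F=\nu\dv u-q$ satisfies $\nabla F=Q(\rho\dot u)$, by \eqref{mom}.
Hence $\|F\|_6\le CA\tau^{-1/2}h$ and $\|\nabla F\|_6\le CA\tau^{-1}h$. By \eqref{GN},
\begin{equation}\label{F}
\|F(t)\|_\infty\le CA\gamma(t).
\end{equation}
The continuity equation $Db=-\dv u$ can be written $\nu Db+\beta b=-F$, where
$\beta=q/b\in[c,C]$. Particle paths exist because $u\in L^2W^{1,\infty}$. Along each
of them,
\[
|b(t)-\vartheta\, b(0)|\le C\int_0^te^{-c(t-t')}\|F(t')\|_\infty\,dt'\le CA\eps,
\qquad \vartheta=\exp\Bigl(-\frac1\nu\int_0^t\beta\Bigr)\in(0,1].
\]
Here we summed \eqref{gam} over unit intervals. The number
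$\br e^{\vartheta b(0)}$ lies between $\br$ and the initial density of the particle,
hence in $[c_0,c_0^{-1}]$. Fix $\eps$ so small that also $CA\eps\le\log\frac32$.
Then $\frac23c_0\le\rho\le\frac32c_0^{-1}$.

\medskip
All three bounds in \eqref{H} have been strictly improved. By continuity, \eqref{H}
and the estimates of Steps 1--5 hold on all of $(0,T^*)$.

\subsection{The solution is global}

Suppose $T^*<\infty$. We work on $[T^*/2,T^*)$ and now let $C$ depend on the
solution. We have shown that $\|b\|_6$, $\|u\|_{W^{1,6}}$, $\|\dot u\|_6$ and
$\|\dv u\|_\infty=\nu^{-1}\|F+q\|_\infty$ are bounded there. So is
$\|\curl u\|_\infty$, by $\mu\Delta\curl u=\curl(\rho\dot u)$ and \eqref{GN}.

Put $y=2+\|\nabla b\|_6$. By \eqref{mom}, $\|\nabla^2u\|_6\le C\|Lu\|_6\le Cy$.
Since $\nabla u$ is obtained from $\dv u$ and $\curl u$ by multipliers of order zero,
Bernstein's inequalities give
\[
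\|\nabla u\|_\infty\le\sum_{j\in\mathbb Z}\|\Delta_j\nabla u\|_\infty
\le C\sum_{j\in\mathbb Z}\min\bigl(2^{j/2},\,1,\,2^{-j/2}y\bigr)\le C\log y .
\]
The $L^6$ estimate for $D\partial_jb=-\partial_ju\cdot\nabla b-\partial_j\dv u$ now
gives $y'\le Cy\log y$. So $y$ is bounded, and hence so is
$\|b\|_{W^{1,6}}+\|u\|_{W^{2,6}}$. This contradicts Proposition~\ref{local}.
Thus $T^*=\infty$, and Theorem~\ref{main} is proved.\qed

\section{Proof of Corollary \ref{cor} and Theorem A}\label{sec:cor}

Let $\eta=\|u_0\|_{\dot H^{-\delta}}+\|u_0\|_{\dot B^{3/p-1}_{p,1}}$,
$\Lambda=1+\|\nabla\rho_0\|_\infty$ and $0<t\le1$. If $u_0=f+\dv g$, then
$m_0=(\rho_0f-g\nabla\rho_0)+\dv(\rho_0g)$. Hence
\begin{equation}\label{mult}
K_r(t,m_0)\le C\Lambda K_r(t,u_0).
\end{equation}
We shall take for $f$ a low-frequency part of $u_0$, and $g=\nabla\Delta^{-1}(u_0-f)$.

For $r=6$, take $f=\sum_{2^j\le t^{-1/2}}\Delta_ju_0$. This gives
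\[
K_6(t,u_0)\le C\sum_j\min(1,t^{-1/2}2^{-j})\|\Delta_ju_0\|_6 .
\]
We have $\int_0^\infty t^{-3/4}\min(1,t^{-1/2}2^{-j})\,dt=8\cdot2^{-j/2}$. Bernstein's
inequality gives $2^{-j/2}\|\Delta_ju_0\|_6\le C2^{j(3/p-1)}\|\Delta_ju_0\|_p$,
uniformly in $p\in[2,6]$. Therefore
$\int_0^1t^{-3/4}K_6(t,m_0)\,dt\le C\Lambda\eta$.

For $r=2$, take $\hat f=1_{\{|\xi|\le1\}}\hat u_0$. Since $0\le\delta\le1$,
Plancherel's theorem gives $\|f\|_2+\|g\|_2\le C\eta$. So
$K_2(t,m_0)\le C\Lambda\eta\,t^{-1/2}$ by \eqref{mult}. Also
$K_2(t,m_0)\le\|m_0\|_2\le C\|u_0\|_2$. The geometric mean of these two bounds is
$C(\Lambda\eta\|u_0\|_2)^{1/2}t^{-1/4}$.

Altogether, for $c_1\le1$,
\[
\|\rho_0-\br\|_2+N(m_0)\le c_1+C\Lambda\eta+C(\Lambda\eta\|u_0\|_2)^{1/2}\le Cc_1^{1/2}.
\]
For small $c_1$, Theorem~\ref{main} applies. This proves Corollary~\ref{cor}, and
with it Theorem A.\qed

\appendix
\section{The classical local theory}

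We prove Proposition~\ref{local} by the usual iteration. No smallness is involved,
and constants need not be structural. Let $\sigma=s-1\ge2$ and $J=(1-\Delta)^{1/2}$.
We use three standard facts.
\begin{itemize}
\item The commutator estimate of \cite{KP}, in the form \cite[Lemma 2.10]{KPV}: if
$\frac1r=\frac1{r_1}+\frac1{r_2}=\frac1{r_3}+\frac1{r_4}$ and $1<r,r_2,r_3<\infty$,
then
\[
\|[J^\sigma,f]g\|_r\le C\bigl(\|\nabla f\|_{r_1}\|J^{\sigma-1}g\|_{r_2}
+\|J^\sigma f\|_{r_3}\|g\|_{r_4}\bigr).
\]
\item $H^\sigma$ is an algebra, and
$\|\Psi(f)\|_{H^\sigma}\le C(\|f\|_\infty)\|f\|_{H^\sigma}$ for smooth $\Psi$ with
$\Psi(0)=0$ \cite[\S2.8]{BCD}.
\item If $w\in L^2H^{\sigma+1}$, $f\in L^1H^\sigma$ and $z(0)\in H^\sigma$, then
$\partial_tz+w\cdot\nabla z=f$ has a unique solution $z\in CH^\sigma$, and
$\|z(t)\|_{H^\sigma}\le C_w(\|z(0)\|_{H^\sigma}+\int_0^t\|f\|_{H^\sigma})$
\cite[\S3.2]{BCD}.
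\end{itemize}

\paragraph{Linear estimates.}
Let $X=L^\infty H^\sigma\cap L^2H^{\sigma+1}$ on $[0,T]$, $T\le1$. Given $w\in X$,
solve in turn, with the given initial data and with $\rho=\br e^b$,
\begin{equation}\label{it}
\partial_tb+w\cdot\nabla b=-\dv w,\qquad
\partial_tu+w\cdot\nabla u-\rho^{-1}Lu=-\nabla\pi(b).
\end{equation}
Here $\pi(0)=0$ and $\pi'(b)=P'(\br e^b)$. Fixed points of $w\mapsto u$ solve
\eqref{NS}. Put $B=\|b\|_{H^\sigma}$ and $U=J^\sigma u$, and let $C_b$ denote
constants that depend on a bound for $\|b\|_{W^{1,6}}$.

The commutator estimate with $(r_1,r_2,r_3,r_4)=(\infty,2,3,6)$ gives
\begin{equation}\label{E1}
B'\le C\|\nabla w\|_\infty B+C(1+\|\nabla b\|_6)\|w\|_{H^{\sigma+1}} .
\end{equation}
The field $U$ solves
$\partial_tU+w\cdot\nabla U-\rho^{-1}LU=\mathcal C-\nabla J^\sigma\pi(b)$, where
$\mathcal C=[J^\sigma,\rho^{-1}-\br^{-1}]Lu-[J^\sigma,w]\cdot\nabla u$.
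The exponents $(6,2,2,6)$ give
\begin{equation}\label{com}
\|\mathcal C\|_{3/2}\le C_b\bigl(\|U\|_{H^1}+B\|\nabla^2u\|_6
+\|\nabla w\|_6\|U\|_2+\|w\|_{H^\sigma}\|\nabla u\|_6\bigr).
\end{equation}
Moreover,
\begin{equation}\label{sob}
\|\nabla u\|_6\le C\|U\|_2,\qquad \|\nabla^2u\|_6\le C\|U\|_{H^1},\qquad
\|U\|_3\le C\|U\|_2^{1/2}\|U\|_{H^1}^{1/2}.
\end{equation}
Thus $\mathcal C$ is a linear term in $U$ of lower order, and Lions' theorem gives a
unique solution $U\in\mathcal W$. In particular $u\in X\cap CH^\sigma$. Testing with
$\rho U$, and using $\partial_t\rho+\dv(\rho w)=0$, we get
\begin{equation}\label{E2}
\frac12\frac d{dt}\int\rho|U|^2+a(U)\le
C_b\bigl(B\|U\|_{H^1}+\|\mathcal C\|_{3/2}\|U\|_3\bigr).
\end{equation}

\paragraph{Existence and uniqueness with $b\in CH^\sigma$.}
Let $\|w\|_X\le R$. By \eqref{E1}, $B'\le C(1+B)\|w\|_{H^{\sigma+1}}$. So
$1+B\le2(1+B(0))$ if $RT^{1/2}$ is small. Then \eqref{com}--\eqref{E2} and Young's
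inequality give
\[
\frac d{dt}\int\rho|U|^2+a(U)\le C_0(1+R^2)(1+\|U\|_2^2),
\]
where $C_0$ depends only on a bound for $\|(b,u)(0)\|_{H^\sigma}$. Choose $R$ large
in terms of this bound, and then $T$ small. Then $w\mapsto u$ preserves the closed
ball of radius $R$ in $X$. This ball is complete for the norm of
$X_0=L^\infty L^2\cap L^2H^1$.

For $w_1,w_2$ in the ball, denote differences by a tilde. Then
\begin{align*}
(\partial_t+w_1\cdot\nabla)\tilde b&=-\dv\tilde w-\tilde w\cdot\nabla b_2,\\
\rho_1(\partial_t+w_1\cdot\nabla)\tilde u-L\tilde u
&=-\nabla\tilde q-\rho_1\tilde w\cdot\nabla u_2
-\tilde\rho\,\rho_2^{-1}(Lu_2-\nabla q_2).
\end{align*}
The first equation gives $\|\tilde b\|_{L^\infty L^2}\le C_RT^{1/2}\|\tilde w\|_{X_0}$.
We have bounds for $\nabla u_2$ in $L^\infty L^3$ and for $Lu_2-\nabla q_2$ in
$L^2L^3$, and $L^{6/5}\subset H^{-1}$. So the right side of the second equation is at
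most $C_RT^{1/2}\|\tilde w\|_{X_0}$ in $L^2H^{-1}$. Testing with $\tilde u$ gives
$\|\tilde u\|_{X_0}\le C_RT^{1/2}\|\tilde w\|_{X_0}$.

For small $T$ the map is therefore a contraction. The same estimate proves
uniqueness. We obtain a maximal solution with $b,u\in C([0,T^*);H^\sigma)$ and
$u\in L^2_{\rm loc}([0,T^*);H^{\sigma+1})$. If $T^*<\infty$, then
$\|(b,u)\|_{H^\sigma}$ is unbounded near $T^*$.

\paragraph{Continuation.}
Suppose that $T^*<\infty$ and that $\|b\|_{W^{1,6}}+\|u\|_{W^{2,6}}$ is bounded on
$[T^*/2,T^*)$. Take $w=u$ and $Z=B^2+\int\rho|U|^2$. On that interval, \eqref{E1} and
\eqref{com} bound both $B'$ and $\|\mathcal C\|_{3/2}$ by $C(B+\|U\|_{H^1})$.
Then \eqref{sob}, \eqref{E2} and Young's inequality give $Z'\le CZ$. So $Z$ is
bounded, a contradiction.

\paragraph{The last derivative of the density.}
It remains to show that $\nabla b\in C([0,T];H^\sigma)$ for $T<T^*$. We use a
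well-known cancellation (see \cite{Des}). Since $QLu=\nu\nabla\dv u$, the field
$\zeta=\nu\nabla b+Q(\rho u)\in CH^1$ satisfies
\[
D\zeta=u_kQ\,\partial_k(\rho u)-Q\dv(\rho u\otimes u)-\nabla P(\rho)
-\nu\,\partial_kb\,\nabla u_k .
\]
Expand the derivatives, and substitute $\nabla\rho=\rho\nabla b$ and
$\nabla b=\nu^{-1}(\zeta-Q(\rho u))$. The equation becomes
$D\zeta=\mathcal B(t)\zeta+f$, with $f\in L^2H^\sigma$. The linear operator
$\mathcal B(t)$ is built from $Q$ and from multiplications by $\rho$, $P'(\rho)$, $u$
and at most one factor $\nabla u$. Its norms on $L^2$ and on $H^\sigma$ therefore lie
in $L^2(0,T)$.

By \eqref{data}, $\zeta(0)\in H^\sigma$. Iterating the transport estimate, we find a
solution of this linear equation in $CH^\sigma$. By the $L^2$ energy estimate it
coincides with $\zeta$. Since $Q(\rho u)\in CH^\sigma$, we get
$\nabla b\in CH^\sigma$. Hence $\rho-\br\in CH^s$.\qed

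\end{document}
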